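\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\Gap}{DualityGap}
\newcommand{\eps}{\varepsilon}

\title{Slow Last-Iterate Convergence of Optimistic FTRL\\ Follows from One Energy Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Optimistic follow-the-regularized-leader (OFTRL), which includes optimistic multiplicative weights update (OMWU), is a standard method for solving zero-sum games by self-play. Cai et al.\ (2024) proved that its last iterate has no convergence rate that is uniform over games: on a $2\times2$ game with a small parameter $\delta$, an iterate with constant duality gap appears after $\Omega(1/\delta)$ rounds. Their proof estimates the trajectory stage by stage and relies on a growth assumption that is checked separately for each regularizer. Is this machinery needed? We show that it is not. We give a short, self-contained proof in which a single energy, the sum of two convex functions of one variable, is shown not to decrease while the iterates pass the equilibrium. The proof recovers the original theorem with its constants. It also removes the growth assumption and the upper bound on the step size.
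\end{abstract}

\section{Introduction}

A common way to compute an equilibrium of a two-player zero-sum game is to let two online learners play against each other. With optimistic learners, such as optimistic multiplicative weights update (OMWU) or optimistic gradient-descent-ascent (OGDA), the time average of the play has duality gap $O(1/T)$ \citep{rakhlin2013,syrgkanis2015}. The \emph{last} iterate tells the two algorithms apart. For OGDA its gap is $O(1/\sqrt T)$, uniformly over games of a given size with bounded payoffs \citep{cai2022,gorbunov2022}. For OMWU, and for optimistic follow-the-regularized-leader (OFTRL) with the other usual regularizers, \citet{cai2024} showed that no uniform rate exists.

Their counterexample is a $2\times2$ game, but its analysis is considerably more involved than the game. It bounds the duration and the effect of three successive stages of the trajectory. To connect the stages it imposes a two-part growth assumption on the regularizer, which then needs its own calculation for the entropy, the Euclidean norm, the log barrier and the Tsallis entropies. This leads to our question:
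\begin{equation}
\textit{Does the slow convergence of OFTRL follow from a single invariant?}\tag{*}
\end{equation}

\paragraph{Main Results.}
We exhibit such an invariant and use it to prove the following.

\begin{theorem*}[Informal]
Fix any of the four regularizers above and any constant step size. For every small $\delta>0$, OFTRL on the game of \citet{cai2024} has an iterate, at a time $\Omega(1/\delta)$, whose duality gap exceeds a positive constant that depends only on the regularizer.
\end{theorem*}

In more detail:
\begin{itemize}[leftmargin=*]
\item We prove a lower bound (Theorem~\ref{thm:main}) from three basic properties of the regularizer. The proof consists of an estimate of the first few rounds, a one-step inequality (Lemma~\ref{lem:energy}) and an induction. It uses no outside result.
\item The main theorem of \citet{cai2024} follows in full, with the same game, regularizers and constants (Corollary~\ref{cor:cai}). Their growth assumption serves only to check that their constant is no larger than ours. For OMWU, the guaranteed gap rises from less than $10^{-6}$ to more than $0.024$.
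\item The impossibility of a uniform rate follows for every constant step size (Corollary~\ref{cor:norate}), whereas the original proof covers step sizes up to a threshold.
\end{itemize}

\paragraph{Main Ideas.}
Let $V$ be the cumulative advantage of the column player's first action. In the first rounds $V$ drops by a constant, and afterwards it can rise by only $O(\delta)$ per round. This explains the time scale $1/\delta$, as \citet{cai2024} observed. The real task is to show that $V$, on its way back, overshoots its equilibrium value by a constant.

Think of $V$ as the position of a ball in a potential well $\Psi$. Its velocity is a function of the row player's cumulative score $u$, so a suitable function $\Phi(u)$ serves as kinetic energy. A ball released on one side of a well reaches every lower point on the other side, provided that it loses no energy. Optimism does act as friction. While $V$ is rising, however, it moves so slowly that tilting the well by $O(\delta)$ compensates for the friction. After the tilt, $\Phi+\Psi$ does not decrease, and the ball crosses the well. We never need to know how fast it moves, which is the information that the growth assumption supplies in the original proof.

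\subsection{Related Work}

\emph{Convergence of OMWU.}
For games with a unique equilibrium, \citet{daskalakis2019} proved asymptotic last-iterate convergence, and \citet{wei2021} proved a linear rate with game-dependent constants. \citet{orabona2026} proved asymptotic convergence for smooth convex-concave problems. All three results concern a fixed game, so they are compatible with the absence of a uniform rate.

\emph{Lower bounds in duality gap.}
The theorem reproved here is due to \citet{cai2024}. From that paper we take the game, the reduction to a scalar response function, the constant $c_1$, the bound on the speed of $V$, and the picture of a fall followed by an overshoot. \citet{cai2025} extend the same trajectory analysis to obtain random-iterate lower bounds. We know of no proof of the theorem by another route.

\emph{Energy methods.}
Continuous-time FTRL conserves an energy in zero-sum games with an interior equilibrium \citep{mertikopoulos2018,bailey2019}. In discrete time and without optimism, that energy is non-decreasing by convexity \citep{bailey2018,wibisono2022}. Our use of two tangent-line inequalities comes from this literature. Closest in method is the work of \citet{lazarsfeld2026}, who bound from both sides the energy that OMWU dissipates at small step sizes, and who trace slow convergence to weak dissipation near the boundary of the simplex. They prove lower bounds in KL divergence and total variation distance, and quote \citet{cai2024} for the last-iterate bound in duality gap. What we add is a truncated and tilted energy that is monotone during the overshoot, for general regularizers and all step sizes.

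\section{Preliminaries and Problem Setup}\label{sec:pre}

A game is a matrix $A\in[0,1]^{d_1\times d_2}$. In round $t\ge1$ the players choose distributions $x^t\in\Delta^{d_1}$ and $y^t\in\Delta^{d_2}$, and they observe the losses $\ell_x^t=Ay^t$ and $\ell_y^t=-A^\top x^t$. We measure distance from equilibrium by
\[
\Gap(x,y)=\max_j\,(A^\top x)[j]-\min_i\,(Ay)[i].
\]

\paragraph{Optimistic Follow-the-Regularized-Leader (OFTRL)}
Given a regularizer $R$ and a step size $\eta>0$, set $\ell_x^0=0$ and
\begin{equation}\label{eq:oftrl}
x^t=\argmin_{x\in\Delta^{d_1}}\Big\{\eta\Big\langle x,\ \sum_{k=1}^{t-1}\ell_x^k+\ell_x^{t-1}\Big\rangle+R(x)\Big\}.\tag{OFTRL}
\end{equation}
The column player chooses $y^t$ from the losses $\ell_y^k$ by the same rule. OMWU is the case where $R$ is the negative entropy.

\paragraph{The case of two actions}
Write $R(p)$ for $R((p,1-p))$, and define the response function
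\[
F(E)=\argmin_{p\in[0,1]}\{pE+R(p)\}.
\]
As in \citet{cai2024}, where this function is called $F_{1,R}$, we assume that the minimizer exists and is unique. With $e_x^k=\ell_x^k[1]-\ell_x^k[2]$, the rule \eqref{eq:oftrl} becomes
\begin{equation}\label{eq:scalar}
x^t[1]=F\Big(\eta\Big(\sum_{k=1}^{t-1}e_x^k+e_x^{t-1}\Big)\Big),
\end{equation}
and likewise for $y^t[1]$. The function $F$ is non-increasing: adding the optimality inequalities for $F(E)$ and $F(E')$ gives $(E-E')(F(E)-F(E'))\le0$.

Our only hypothesis is the basic assumption of \citet{cai2024}.

\begin{assumption}\label{ass:basic}
The function $F$ is $L$-Lipschitz, $F(0)=\frac12$, and $F(E)$ tends to $1$ as $E\to-\infty$ and to $0$ as $E\to+\infty$.
\end{assumption}

Two constants measure how far $F$ moves on either side of the origin:
\[
c_1=\frac12-F\Big(\frac1{20L}\Big),\qquad
\gamma=\min\Big\{c_1,\ F\Big(-\frac1{20L}\Big)-\frac12\Big\}.
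\]
They satisfy $0\le\gamma\le c_1\le\frac1{20}$. The four usual regularizers satisfy Assumption~\ref{ass:basic} and have $\gamma=c_1>0$ (Appendix~\ref{app:verify}).

\section{Slow Convergence of OFTRL: An Energy Argument}\label{sec:main}

We run OFTRL on the game of \citet{cai2024},
\[
A_\delta=\begin{bmatrix}\frac12+\delta&\frac12\\[1mm]0&1\end{bmatrix},\qquad 0<\delta<\tfrac12 .
\]
Proofs omitted from this section are in Appendix~\ref{app:proofs}.

\subsection{Basic Properties}

We rescale so that the Lipschitz constant is $1$. Put $h=\eta L$ and $G(z)=F(-z/L)$. Then $G$ is non-decreasing and $1$-Lipschitz, with
\[
G(0)=\tfrac12,\qquad G(-\tfrac1{20})=\tfrac12-c_1,\qquad \lim_{z\to\infty}G(z)=1 .
\]
Write $p_t=x^t[1]$ and $q_t=y^t[1]$. The cumulative advantages of the two players' first actions, scaled by $h$, are
\[
U_t=h\sum_{k=1}^t\Big(\frac12-(1+\delta)q_k\Big),\qquad
V_t=h\sum_{k=1}^t\big((1+\delta)p_k-1\big),
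\]
with $U_t=V_t=0$ for $t\le0$. Let $u_t=2U_{t-1}-U_{t-2}$ be the row player's optimistic score.

\begin{proposition}\label{prop:basic}
For every $t\ge1$,
\begin{gather}
p_t=G(u_t),\qquad q_t=G(2V_{t-1}-V_{t-2}),\label{eq:dyn}\\
U_t-U_{t-1}\le h/2,\qquad V_t-V_{t-1}\le h\delta,\label{eq:speed}\\
\Gap(x^t,y^t)\ge q_t-\tfrac12.\label{eq:gap}
\end{gather}
\end{proposition}

Now let $\eps=(1+6h)\delta$, write $[a]_+=\max\{a,0\}$, and define
\[
\Phi(u)=\int_0^u\big[(1+\delta)G(z)-1\big]_+\,dz,\qquad
\Psi(v)=\int_{-1/5}^v\Big(G(z)-\frac12+\eps\Big)\,dz .
\]
Both functions are convex and continuously differentiable. Since $\delta<1$, the function $\Phi$ vanishes on $(-\infty,0]$ and is therefore nonnegative. The \emph{energy} at time $t$ is
\[
H_t=\Phi(u_{t+1})+\Psi(V_t).
\]
The key lemma says that the energy does not decrease when $V$ sets a record.

\begin{lemma}[Energy inequality]\label{lem:energy}
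Let $\delta\le\frac15$ and $t\ge3$. If $V_t\ge\max\{V_{t-1},V_{t-3}\}$, then $H_t\ge H_{t-1}$.
\end{lemma}

\subsection{Slow Last-Iterate Convergence}

\begin{theorem}\label{thm:main}
Let $R$ satisfy Assumption~\ref{ass:basic}, let $\eta>0$, and let $0<\delta\le\frac{c_1}{3+18\eta L}$. Then OFTRL on $A_\delta$ has an iterate $t\ge\frac1{5\eta L\delta}$ with $\Gap(x^t,y^t)\ge\gamma$.
\end{theorem}

\paragraph{Proof Sketch:}
Choose $b\in[0,\frac1{20}]$ with $G(b)=\frac12+\gamma$. The complete argument, in Appendix~\ref{app:main}, has the following parts.
\begin{itemize}[leftmargin=*]
\item \textbf{The fall.} Within $\lceil1/h\rceil$ rounds, $V$ drops below $-\frac15$. Later it crosses this level upwards, and the energy is nonnegative at the crossing.
\item \textbf{The climb.} The potential $\Psi$ is negative on $(-\frac15,b]$. Nonnegative energy then forces $\Phi>0$, so $V$ rises again, so Lemma~\ref{lem:energy} keeps the energy nonnegative. This continues until $V$ passes $b$.
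\item \textbf{Conclusion.} The next iterate has gap at least $\gamma$ by \eqref{eq:gap}, and the climb takes at least $\frac1{5h\delta}$ rounds by \eqref{eq:speed}.
\end{itemize}

To compare Theorem~\ref{thm:main} with the original, we recall the additional hypothesis made there.

\begin{assumption}[\citealp{cai2024}, Assumption 2]\label{ass:cai}
There are constants $\delta',c_2>0$ and $c_3\in(0,\frac12]$ such that, for all $\delta\in(0,\delta']$ and all $E$,
\begin{enumerate}
\item $F(E)\ge\frac1{1+\delta}$ implies $F\big(E-\frac{c_1^2}{30L\delta}\big)\ge\frac{1+c_3}{1+c_3+\delta}$;
\item $F(E)\ge\frac1{2(1+\delta)}$ implies $F\big(E-\frac{c_3c_1^2}{120L}+\frac\delta{4L}\big)\ge\frac12+c_2$.
\end{enumerate}
\end{assumption}

\begin{corollary}[\citealp{cai2024}, Theorem 1]\label{cor:cai}
Let $R$ satisfy Assumptions~\ref{ass:basic} and~\ref{ass:cai}, and put $\hat\delta=c_1/8$. Then $\hat\delta>0$, and for all $\delta\in(0,\hat\delta)$ and $0<\eta\le\frac1{4L}$, OFTRL on $A_\delta$ has an iterate $t\ge\frac{c_1}{3\eta L\delta}$ with duality gap at least $c_2$.
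\end{corollary}

This range of $\delta$ contains the range in the original proof, which requires $\delta<c_1^2/300$. Theorem~\ref{thm:main} also gives Theorem 2 of \citet{cai2024}, without its restriction $\eta\le\frac1{4L}$.

\begin{corollary}\label{cor:norate}
Let $R$ satisfy Assumption~\ref{ass:basic} with $\gamma>0$, as is the case under Assumption~\ref{ass:cai}. Fix any $\eta>0$. If OFTRL satisfies $\Gap(x^T,y^T)\le f(d_1,d_2,T)$ for all games in $[0,1]^{d_1\times d_2}$ and all $T\ge1$, then $f(2,2,T)$ does not tend to $0$ as $T\to\infty$.
\end{corollary}

\section{Conclusion and Discussions}

The overshoot of OFTRL on $A_\delta$ follows from an energy balance. The lack of forgetfulness identified by \citet{cai2024} enters through \eqref{eq:dyn}: the row player's strategy is a fixed function of an unbounded score, so $\Phi$ keeps storing energy even when that strategy has almost stopped moving. We close with two things that the argument does not give.

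\paragraph{Upper Bounds on the Time}
Like the theorem it reproves, Theorem~\ref{thm:main} bounds the time of the bad iterate only from below. The random-iterate results of \citet{cai2025} also need an upper bound, and that does depend on how quickly $G$ approaches $1$.

\paragraph{Dynamic Step Sizes}
Our energy relies on a map from cumulative losses to strategies that is the same in every round. It does not settle the conjecture of \citet{cai2024} that slow convergence persists under varying step sizes.

\appendix

\section{Missing Proofs in Section~\ref{sec:main}}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:basic}}

\begin{proof}
We have $A_\delta y^t=(\frac12+\delta q_t,\ 1-q_t)$ and $A_\delta^\top x^t=((\frac12+\delta)p_t,\ 1-\frac12p_t)$. Hence $U_t=-h\sum_{k\le t}e_x^k$ and $V_t=-h\sum_{k\le t}e_y^k$, so \eqref{eq:dyn} restates \eqref{eq:scalar}. The bounds \eqref{eq:speed} hold because $q_t\ge0$ and $p_t\le1$. The second coordinates of the two vectors give $\Gap(x^t,y^t)\ge(1-\frac12p_t)-(1-q_t)\ge q_t-\frac12$.
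\end{proof}

\subsection{Proof of Lemma~\ref{lem:energy}}

\begin{proof}
Put $v=V_{t-1}$. By \eqref{eq:speed} and the hypothesis, $V_{t-2}\ge v-h\delta$ and $V_{t-3}\le V_t\le v+h\delta$. Since $G$ is non-decreasing and $1$-Lipschitz,
\[
q_t=G(2v-V_{t-2})\le G(v)+h\delta,\qquad
q_{t-1}=G(2V_{t-2}-V_{t-3})\ge G(v)-3h\delta .
\]
Therefore $(1+\delta)(2q_t-q_{t-1})\le(1+\delta)(G(v)+5h\delta)\le G(v)+\eps$, using $G\le1$ and $\delta\le\frac15$. It follows that
\[
u_{t+1}-u_t=h\Big(\frac12-(1+\delta)(2q_t-q_{t-1})\Big)\ge-h\Psi'(v).
\]
Also $V_t-v=h((1+\delta)G(u_t)-1)$ is nonnegative by hypothesis, so it equals $h\Phi'(u_t)$. As $\Phi$ and $\Psi$ are convex and $\Phi'\ge0$,
\begin{align*}
H_t-H_{t-1}&\ge\Phi'(u_t)\,(u_{t+1}-u_t)+\Psi'(v)\,(V_t-v)\\
&\ge-h\Phi'(u_t)\Psi'(v)+h\Psi'(v)\Phi'(u_t)=0.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

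\begin{proof}
The condition on $\delta$ says that $0<\eps\le c_1/3$. In particular, $\delta\le\eps\le\frac1{60}$.

\paragraph{The fall.}
Since $q_1=\frac12$, we have $U_1\le0$. Then \eqref{eq:speed} gives $u_t\le h(t-1)/2$, and so $p_t\le\frac12+h(t-1)/2$, for all $t\ge1$. For $m=\lceil1/h\rceil$ we have $h(m-1)<1\le hm$, and summing gives
\[
V_m\le hm\Big(\delta-\frac12+\frac{h(m-1)}4\Big)\le\delta-\frac14 .
\]
By \eqref{eq:speed}, each of $V_m,V_{m+1},V_{m+2}$ is at most $\eps-\frac14<-\frac15$.

Suppose that $V_t\le-\frac15$ for all $t\ge m$. Then $q_{t+1}\le G(-\frac15+h\delta)\le\frac12-c_1$ for these $t$, so $U$ eventually gains at least $h(c_1-\delta)>0$ per round. Thus $u_t\to\infty$, $p_t\to1$ and $V_t-V_{t-1}\to h\delta>0$, a contradiction. So there is a first time $s\ge m$ with $V_s>-\frac15$. It satisfies $s\ge m+3$ and $V_s\le-\frac15+h\delta<0$.

\paragraph{The climb.}
By continuity there is $b\in[0,\frac1{20}]$ with $G(b)=\frac12+\gamma$. The function $G-\frac12$ is at most $-c_1$ on $[-\frac15,-\frac1{20}]$, at most $0$ on $[-\frac1{20},0]$, and at most $c_1$ on $[0,b]$. Hence
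\[
\Psi(b)\le-\frac{3c_1}{20}+\frac{c_1}{20}+\frac\eps4<0=\Psi\Big(-\frac15\Big).
\]
By convexity, $\Psi\ge0$ on $(-\infty,-\frac15]$, and there is $\kappa>0$ with $\Psi\le-\kappa$ on $[V_s,b]$. The function $\Phi$ is unbounded because $\Phi'(u)\to\delta$ as $u\to\infty$. Let $\bar u$ be the least solution of $\Phi(\bar u)=\kappa$, and put $\mu=\Phi'(\bar u)$. Since $\Phi'$ is non-decreasing, $\mu>0$ and
\begin{equation}\label{eq:mu}
\Phi(u)\ge\kappa\quad\Longrightarrow\quad\Phi'(u)\ge\mu .
\end{equation}

Call a time $t\ge s$ \emph{good} if $V_t=\max_{m\le k\le t}V_k$ and $H_{t-1}\ge0$. The time $s$ is good, because $\Phi\ge0$ and $V_{s-1}\le-\frac15$. Let $t$ be good with $V_t\le b$. Since $t-3\ge m$, Lemma~\ref{lem:energy} applies and gives $H_t\ge0$. Since $V_t\in[V_s,b]$, we get
\[
\Phi(u_{t+1})\ge-\Psi(V_t)\ge\kappa .
\]
By \eqref{eq:mu}, $[(1+\delta)p_{t+1}-1]_+=\Phi'(u_{t+1})\ge\mu$, that is, $V_{t+1}\ge V_t+h\mu$. So $t+1$ is good as well. By induction, $V$ gains at least $h\mu$ per round until it reaches a good time $T$ with $V_T>b$.

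\paragraph{Conclusion.}
As $V_T\ge V_{T-1}$, we have $q_{T+1}=G(2V_T-V_{T-1})\ge G(b)=\frac12+\gamma$. By \eqref{eq:gap}, iterate $T+1$ has duality gap at least $\gamma$. By \eqref{eq:speed}, $T-m\ge(V_T-V_m)/(h\delta)\ge\frac1{5\eta L\delta}$.
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:cai} and~\ref{cor:norate}}

\begin{proof}[Proof of Corollary~\ref{cor:cai}]
Item 2 of Assumption~\ref{ass:cai} at $E=0$, together with monotonicity, gives $c_2\le G(c_1^2/240)-\frac12$. The right side is at most $c_1^2/240\le c_1$, and it is also at most $G(\frac1{20})-\frac12$. So $0<c_2\le\gamma\le c_1$. For $\eta L\le\frac14$ we have $3+18\eta L<8$, so Theorem~\ref{thm:main} applies to every $\delta\in(0,c_1/8)$. Finally, $\frac15\ge\frac{c_1}3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:norate}]
Letting $\delta\to0$ in Theorem~\ref{thm:main} produces arbitrarily large times $t$ with $f(2,2,t)\ge\gamma$.
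\end{proof}

\section{Verifying Assumption~\ref{ass:basic} for the Usual Regularizers}\label{app:verify}

One argument covers all four cases. Suppose that $R:[0,1]\to\mathbb R\cup\{+\infty\}$ is continuous, that $R(p)=R(1-p)$, and that $R$ is twice differentiable on $(0,1)$ with $R''\ge\sigma>0$. By strong convexity, $F$ is well defined and
\[
\sigma\,(F(E)-F(E'))^2\le(E'-E)(F(E)-F(E')),
\]
so we may take $L=1/\sigma$. Symmetry gives $F(-E)=1-F(E)$, and hence $F(0)=\frac12$ and $\gamma=c_1$. For $p\in(0,1)$, we have $F(E)=p$ exactly when $E=-R'(p)$. So the monotone function $F$ takes every value in $(0,1)$, which gives the two limits. It takes the value $\frac12$ only at $E=0$, which gives $c_1>0$.

These conditions hold with the following values of $\sigma$.
\begin{center}
\begin{tabular}{lll}
Regularizer & $R(p)$ & $\sigma$\\ \hline
Negative entropy & $p\log p+(1-p)\log(1-p)$ & $4$\\
Squared Euclidean norm & $\frac12\big(p^2+(1-p)^2\big)$ & $2$\\
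Log barrier & $-\log p-\log(1-p)$ & $8$\\
Negative Tsallis entropy, $\beta\in(0,1)$ & $\big(1-p^\beta-(1-p)^\beta\big)/(1-\beta)$ & $2\beta$
\end{tabular}
\end{center}

For OMWU, $F(E)=1/(1+e^E)$. With the value $L=\frac12$ used by \citet{cai2024}, we get $\gamma=\frac12\tanh\frac1{20}>0.024$, while their constant is $c_2=F(-c_1^2/240)-\frac12<10^{-6}$.

\end{document}
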